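\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\def\w{\wedge}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\J{{\mathcal J}}
\def\G{{\mathcal G}}
\def\m{{\mathfrak m}}
\def\1{{\bf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[King's formula for non-analytic singularities]
{Segre numbers and King's formula for plurisubharmonic functions with non-analytic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ generate an ideal sheaf $\J$ on a reduced analytic space, and let $u\le\log|f|^2+O(1)$ be any plurisubharmonic function whose generalized Monge-Amp\`ere products are defined. We prove that the Lelong numbers of the singular parts of these products dominate the Segre numbers of $\J$ lexicographically. The generalized King formula holds for $u$ at $x$ as soon as $u-\log|f|^2=o(\log|z-x|)$ in the plurifine topology. If the difference has finite energy, the formula holds if and only if no mass is lost on a resolution of $\J$ or on its exceptional divisor. The energy hypothesis cannot be dropped, and $u/\log|f|^2\to1$ is not a sufficient condition at any non-isolated zero. The main tool is a comparison theorem for Lelong numbers in which neither function needs to have analytic singularities.
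\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a tuple of holomorphic functions on a reduced analytic space $X$ of pure dimension $n\ge1$. Write $\J$ for the ideal sheaf that it generates, $Z$ for its zero set, and put $\phi=\log|f|^2$. At each point $x$ the sheaf has Segre numbers $e_k(\J,x)$ and polar multiplicities $m_k(\J,x)$, $0\le k\le n$, see \cite{T,AM,GG}. Andersson, Samuelsson Kalm, Wulcan, and Yger, \cite[Theorem~1.1]{ASWY}, proved that these are the Lelong numbers at $x$ of $\1_Z(dd^c\phi)^k$ and $\1_{X\setminus Z}(dd^c\phi)^k$, respectively. They also showed that the Siu decomposition of the first current is
\begin{equation}\label{king}
\1_Z(dd^c\phi)^k=\sum_j\beta^k_j[Z^k_j]+N^f_k,
\end{equation}
where the $Z^k_j$ are the distinguished varieties of $\J$ of codimension $k$ and the $\beta^k_j$ are positive integers. For $k=\operatorname{codim}Z$ this is King's formula.

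Andersson and Wulcan, \cite{AW}, showed that on a manifold $\phi$ may be replaced by any plurisubharmonic (psh) function $u=\phi+O(1)$. The currents were later defined for a much larger class by Andersson, Witt Nystr\"om, and Wulcan, \cite{AWW}, but as far as we know the formula itself has only been proved for bounded perturbations. In this paper we study it on the larger class.

Let us recall the construction in \cite{AWW}. For a psh function $u$, let $u_t=\max(u,-t)$ and let
$$
T^u_k=\lim_{t\to\infty}\1_{\{u>-t\}}(dd^cu_t)^k
$$
be the non-pluripolar product. We write $u\in\G$ if $T_k^u$ and $uT^u_k$ have locally finite mass for $k\le n-1$. This is exactly what is needed in order to define
$$
(dd^cu)^0=1,\qquad (dd^cu)^k=dd^c(uT^u_{k-1}),\qquad M^u_k=(dd^cu)^k-T^u_k .
$$
These currents are positive and closed, and $M^u_k=\1_{\{u=-\infty\}}(dd^cu)^k$, see Section~\ref{currents}. For $u=\phi$ they are the currents of \cite{ASWY}. With $\ell_x$ denoting the Lelong number, we put
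$$
e_k(u,x)=\ell_x(M^u_k),\qquad m_k(u,x)=\ell_x(T^u_k).
$$
We say that \emph{King's formula holds for $u$ at $x$} if these numbers equal $e_k(\J,x)$ and $m_k(\J,x)$ for all $k$.

We need two ways of saying that a psh function $u\le v+O(1)$ is not much more singular than $v$. First, $u$ is \emph{finely close} to $v$ at $x$ if, for each $\epsilon>0$,
$$
u\ge v+\epsilon\log|z-x|^2\quad\text{on a plurifine neighborhood of }x .
$$
This holds if $u\ge v+h$ for a psh function $h$ with $h(x)>-\infty$, or if $u-v=o(\log|z-x|)$. Second, $u$ has \emph{finite energy relative to $v$} around $x$ if, in a punctured neighborhood of $x$, the currents
\begin{equation}\label{energy}
(u_t-v_t)^2(dd^cu_t+dd^cv_t)^k,\qquad 0\le k\le n-1,
\end{equation}
have locally bounded mass as $t\to\infty$. If $v\in\G$ and $u-v$ is locally bounded in a punctured neighborhood, then $u$ is in $\G$ near $x$ and has finite energy, see Lemmas~\ref{stable} and~\ref{cln}.

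Finally, let $\pi\colon\widetilde X\to X$ be a smooth modification of the union of the components on which $f\not\equiv0$, such that $\J$ becomes principal. Thus $dd^c\pi^*\phi=[D]+\omega_f$, where $D$ is a divisor and $\omega_f\ge0$ is smooth. If $u\le\phi+O(1)$, then $\psi=\pi^*(u-\phi)$ extends across $D$ as an $\omega_f$-psh function. Let $D'$ be the part of $D$ whose components are not mapped to the point $x$, and put
$$
\theta_C=\omega_f+dd^c\max(\psi,-C),\qquad \mu_C=\theta_C^n+[D']\w\theta_C^{n-1}.
$$
The \emph{loss of mass} at $x$ is
$$
\lambda(u,x)=\inf_{U}\ \limsup_{C\to\infty}\ \mu_C\big(\pi^{-1}(U)\cap\{\psi\le-C\}\big),
$$
where $U$ runs through the neighborhoods of $x$. So $\lambda(u,x)=0$ means that, over $x$, the function $\psi$ has full Monge-Amp\`ere mass both on $\widetilde X$ and on $D'$. We can now state the main theorem.

\begin{thm}[King's formula for psh functions]\label{main}
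Assume that $u\in\G$ and that $u\le\log|f|^2+O(1)$ near $x\in X$.
\begin{enumerate}
\item[(i)] For all large integers $q$,
$$
\sum_{k=0}^n e_k(u,x)\,q^{n-k}\ \ge\ \sum_{k=0}^n e_k(\J,x)\,q^{n-k}.
$$
That is, $(e_0(u,x),\ldots,e_n(u,x))$ is lexicographically at least the list of Segre numbers.
\item[(ii)] If $u$ is finely close to $\log|f|^2$ at $x$, then King's formula holds for $u$ at $x$.
\item[(iii)] If $u$ has finite energy relative to $\log|f|^2$ around $x$, then $e_k(u,x)\ge e_k(\J,x)$ and $m_k(u,x)\ge m_k(\J,x)$ for all $k$, and
\begin{equation}\label{defect}
e_n(u,x)=e_n(\J,x)+\lambda(u,x).
\end{equation}
Moreover, King's formula holds for $u$ at $x$ if and only if $\lambda(u,x)=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{global}
If King's formula holds for $u$ at every point, then
$$
\1_{\{u=-\infty\}}(dd^cu)^k=\sum_j\beta^k_j[Z^k_j]+N^u_k,\qquad k=0,\ldots,n,
$$
with the same cycle as in \eqref{king}, where $N^u_k$ is positive and closed and has the same Lelong numbers as $N^f_k$.

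The hypothesis is satisfied if $u\in\G$ and $\phi+h\le u\le\phi+O(1)$ for an everywhere finite psh function $h$. If $u\le \phi+O(1)$ is psh and $u-\phi$ is locally bounded outside a discrete set, it is satisfied if and only if $\lambda(u,x)=0$ on that set.
\end{cor}

\begin{remark}
One might hope for simpler statements, but the two most natural ones are false. Demailly's comparison theorem suggests that $u/\phi\to1$ should imply King's formula. By Proposition~\ref{sharp} this fails at every non-isolated point of a nowhere dense $Z$, however slowly $\phi-u$ grows as a function of $|f|$. One might also expect \eqref{defect} to hold for all $u\in\G$; this is disproved in Example~\ref{noenergy}. For functions covered by neither (ii) nor (iii) we obtain only the inequality (i), and we have no criterion for equality.
\end{remark}

Parts (ii) and (iii) come from a comparison theorem that does not involve any ideal.

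\begin{thm}\label{comp}
Assume that $u,v\in\G$ and that $u\le v+O(1)$ near $x$.
\begin{enumerate}
\item[(a)] If $u$ is finely close to $v$ at $x$, then $e_k(u,x)=e_k(v,x)$ and $m_k(u,x)=m_k(v,x)$ for all $k$.
\item[(b)] If $u$ has finite energy relative to $v$ around $x$, then $e_k(u,x)\ge e_k(v,x)$ and $m_k(u,x)\ge m_k(v,x)$ for all $k$. If in addition $e_n(u,x)=e_n(v,x)$, then all these inequalities are equalities.
\end{enumerate}
\end{thm}

In particular, for every $u\in\G$ the Lelong numbers of $M^u_k$, and hence the cycle in its Siu decomposition, depend only on the class of $u$ modulo bounded functions. This extends the invariance under integral closure in \cite{ASWY} to all of $\G$.

Some special cases are known. For currents of the same singularity type on a compact K\"ahler manifold, the invariance of the numbers $m_k$ is due to Nguyen, Su, and Vu, \cite{NSV}. For isolated poles, Theorem~\ref{comp}(b) amounts to Demailly's comparison theorem together with rigidity results of the kind found in \cite{Ce,R}; see \cite{DH} for recent comparison principles in the Cegrell classes. When $u$ is itself given by an ideal, lexicographic inequalities and criteria for equality are treated in \cite{GG,PTUV,CPU}. Condition \eqref{energy} is modeled on B\l ocki's description of the domain of the Monge-Amp\`ere operator, \cite{Bl}. The example of Li and Xia, \cite{LX}, of a positive residual mass with vanishing Lelong number shows that fine closeness cannot be replaced by equality of Lelong numbers, even for $v=0$.

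Sections~\ref{prelim} and~\ref{currents} contain the facts about currents that we need. Theorem~\ref{comp} is proved in Section~\ref{mixed}. We deduce parts (ii) and (iii) of Theorem~\ref{main} in Section~\ref{proofking}, and prove part (i) in Section~\ref{minimal}. The theorem of \cite{ASWY} is used as an input. The counterexamples are in Section~\ref{examples}.

\section{Preliminaries}\label{prelim}

All statements are local, so we regard $X$ as a subvariety of a ball in $\C^N$, with $x=0$. Currents on $X$ are identified with their direct images; thus an empty product means $[X]$. A psh function on $X$ is the restriction of a psh function in the ball, and it may be identically $-\infty$ on some components. We normalize $d^c$ so that $dd^c\log|z_1|^2=[z_1=0]$, and we write
$$
\beta=dd^c|z|^2,\qquad \xi=\log|z|^2 .
$$

\subsection{Bounded psh functions}
We freely use the Bedford--Taylor calculus for products of locally bounded psh functions with a positive closed current, including integration by parts and the Cauchy--Schwarz inequality, see \cite[Chapter~III]{Dem} and \cite[Section~1]{BEGZ}. On $X$ such products have no mass on nowhere dense analytic sets. They are \emph{local in the plurifine topology}, \cite{BT}: if corresponding factors agree on a plurifine open set, then so do the products. Sets of the form $\{a>a'\}$, with $a$ and $a'$ psh, are plurifine open. The sets $\{b>0\}$, where $b\ge0$ is bounded and psh near $x$ and $b(x)>0$, form a basis of plurifine neighborhoods of $x$.

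The next lemma is close to results of Vu, \cite{V}. We give a direct proof along the lines of \cite[Theorem~III.3.7]{Dem}.

\begin{lma}\label{weight}
Let $T$ be a positive closed current, let $a$ be a psh function such that $aT$ has locally finite mass, and let $a_j$ be locally bounded psh functions decreasing to $a$. Then $b\,dd^ca_j\w T\to b\,dd^c(aT)$ for each locally bounded psh function $b$.
\end{lma}

\begin{proof}
After multiplying by constant strongly positive forms we may assume that $T$ has bidimension $(1,1)$. The measures $\tau_j=dd^ca_j\w T$ tend to $\tau=dd^c(aT)$. We work in a small ball $\{|z|<r\}$ where $a\le0$ and $b\le-1$, and replace $b$ by $\max(b,\sigma)$, where $\sigma=A(|z|^2-r^2)$. For large $A$ this does not change $b$ near the center. There are smooth psh functions $b_i$, decreasing to $b$, that are equal to $\sigma$ outside a fixed compact subset $K$ of the ball.

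Since $b$ is upper semicontinuous, each weak limit of $(b-\sigma)\tau_j$ is at most $(b-\sigma)\tau$. It is therefore enough to prove the opposite inequality for the total masses. Let $\eta\ge0$ be a cutoff function equal to $1$ near $K$. Then
$$
\int(b-\sigma)\tau\le\int(b_i-\sigma)\tau=\int\eta a\,dd^cb_i\w T-\int\eta a\,dd^c\sigma\w T .
$$
Let $i\to\infty$ and use that $\eta a$ is upper semicontinuous. By monotone convergence and integration by parts we get
$$
\int(b-\sigma)\tau\le\lim_j\int a_j\,dd^c(b-\sigma)\w T=\lim_j\int(b-\sigma)\tau_j .\qedhere
$$
\end{proof}

\subsection{Lelong numbers}\label{lelong}
Let $w$ be psh near $x$ and smooth outside $x$, with $w(x)=-\infty$. If $T$ is positive and closed of bidimension $(p,p)$, let $\nu_w(T)$ be the mass at $x$ of $T\w(dd^cw)^p$. Thus $\ell_x=\nu_\xi$. Demailly's comparison theorem, \cite[Theorem~III.7.1]{Dem}, states that $\nu_w(T)\le c^p\nu_{w'}(T)$ if $\limsup w/w'\le c$ as $z\to x$ in the support of $T$. It also holds for weights that are just continuous outside $x$.

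After adding a constant to $w$, we may assume that $\{w\le2\}$ is a compact subset of any given neighborhood of $x$; for $w=\xi$ we instead dilate the coordinates. Let $\chi$ be a smooth convex function on $\R$ with $\chi(s)=0$ for $s\le-1$ and $\chi(s)=s$ for $s\ge1$. Put
$$
w_L=\chi(w+L)-L,\qquad \omega_L=dd^cw_L,\qquad \kappa_L=\frac{w_0-w_L}{L},
$$
and let
$$
B=\{w<1\},\qquad \Sigma=\{-1\le w\le2\}.
$$
Assume that $L\ge2$. The smooth form $\omega_L\geq 0$ vanishes where $w\le-L-1$ and equals $dd^cw$ where $w\ge1-L$, in particular on $\Sigma$. The part of the support of $\omega_0$ that lies in $B$ is contained in $\Sigma$.

The smooth function $\kappa_L$ vanishes outside $B$ and satisfies $0\le\kappa_L\le1$. It is at least $1-1/L$ where $w\le1-L$, and it tends to $0$ pointwise outside $x$. By Stokes' theorem, $T\w\omega_L^p$ and $T\w(dd^cw)^p$ have the same mass on $\{w\le1-L\}$. Hence, by dominated convergence,
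\begin{equation}\label{lel}
\nu_w(T)=\lim_{L\to\infty}\int\kappa_L\,T\w\omega_L^p .
\end{equation}
If $R$ is positive and closed of bidimension $(1,1)$ and $aR$ has locally finite mass, then
\begin{equation}\label{parts}
\int_B\omega_L\w R=\int_B\omega_0\w R,\qquad
\int\kappa_L\,dd^c(aR)=\frac1L\int_Ba\,(\omega_0-\omega_L)\w R .
\end{equation}

\section{Monge-Amp\`ere currents of psh functions}\label{currents}

A non-pluripolar product of locally finite mass is closed on $X_{reg}$, \cite[Theorem~1.8]{BEGZ}, and hence on $X$ by the Skoda--El~Mir theorem. Let $u\in\G$. The function $u_t+t$ vanishes outside $\{u>-t\}$, so by plurifine locality
\begin{equation}\label{trunc}
(u_t+t)(dd^cu_t)^{k}=(u_t+t)T^u_{k}.
\end{equation}
Applying $dd^c$ we get, as in \cite[Theorem~1.3]{AWW},
\begin{equation}\label{conv}
(dd^cu_t)^k=dd^cu_t\w T^u_{k-1}\longrightarrow(dd^cu)^k,\qquad 1\le k\le n .
\end{equation}
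Lemma~\ref{weight}, with $b=u_s+s$, shows that $(dd^cu)^k=T^u_k$ on $\{u>-s\}$ for each $s$. Thus $M^u_k=\1_{\{u=-\infty\}}(dd^cu)^k$, and this current is positive and closed. Notice that $m_n(u,x)=0$.

\begin{lma}\label{fine}
If $u,v\in\G$ coincide on a plurifine neighborhood of $x$, then $e_k(u,x)=e_k(v,x)$ and $m_k(u,x)=m_k(v,x)$ for all $k$.
\end{lma}

\begin{proof}
Assume that $u=v$ on $\{b>0\}$, where $b\ge0$ is bounded and psh and $b(x)>0$. By locality, $bT^u_k=bT^v_k$ and $b(dd^cu_t)^k=b(dd^cv_t)^k$. By \eqref{conv} and Lemma~\ref{weight}, $b(dd^cu)^k=b(dd^cv)^k$.

It remains to see that $bT=bT'$ implies $\ell_x(T)=\ell_x(T')$ for positive closed currents of bidimension $(p,p)$. If $p\ge1$, apply Lemma~\ref{weight} to a sequence of smooth psh functions decreasing to $\xi$. This gives $b\,dd^c\xi\w T=b\,dd^c\xi\w T'$. After $p$ such steps we compare the masses at $x$ and get $b(x)\ell_x(T)=b(x)\ell_x(T')$.
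\end{proof}

Part (a) of the next lemma is a local version of a result in \cite{AWW} for compact K\"ahler manifolds.

\begin{lma}\label{stable}
Let $u$ be psh.

\noindent{\rm(a)} If $u=v+O(1)$ locally and $v\in\G$, then $u\in\G$.

\noindent{\rm(b)} If $u\in\G$ in a punctured neighborhood of $x$, then $u\in\G$ near $x$.
\end{lma}

\begin{proof}
(a) Assume that $v-C\le u\le v+C$ near the origin. By multilinearity of non-pluripolar products, \cite[Proposition~1.4]{BEGZ}, $\tilde v=v+A(|z|^2-r^2)$ is in $\G$. If $Ar^2>2C$, then $\max(u-C,\tilde v)$ equals $u-C$ near the origin and equals $\tilde v$ where $|z|\ge r$. We may therefore assume that $u=v$ outside a compact subset of a small ball $B'$, and that $u,v\le0$.

Fix $k\le n-1$ and let $E_u(t)=\int_{B'}(u_t+t)(dd^cu_t)^k\w\beta^{n-k}$. Integration by parts gives
$$
E_u(t)-E_v(t)=\sum_{i=0}^k\int_{B'}(u_t-v_t)(dd^cu_t)^i\w(dd^cv_t)^{k-i}\w\beta^{n-k}.
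$$
By Stokes' theorem all the mixed measures have the same mass as $(dd^cv_t)^k\w\beta^{n-k}$, which is bounded by \eqref{conv}. Hence $E_u(t)=E_v(t)+O(1)$.

Let $c$ be the mass of $T^v_k\w\beta^{n-k}$ on $B'$. Since $v\in\G$ we have $E_v(t)=ct+O(1)$ by \eqref{trunc}, and so
$$
\int_{B'}(u_t+t)\,T^u_k\w\beta^{n-k}=ct+O(1).
$$
Dividing by $t$ and using monotone convergence, we see that $T^u_k\w\beta^{n-k}$ has mass $c$ on $B'$. It follows that $\int_{B'}u_tT^u_k\w\beta^{n-k}=O(1)$, so that $uT^u_k$ has finite mass.

(b) Assume that $u\le0$. Let $\varphi=\eta|z|^2$, where $\eta\ge0$ is a cutoff function equal to $1$ near $x$. Then $dd^c\varphi=\beta$ near $x$. For $k\le n-1$,
$$
\int dd^c\varphi\w(dd^cu_t)^k\w\beta^{n-k-1}=0 .
$$
The contribution away from $x$ is bounded, so $T_k^u$ has finite mass near $x$. In the same way,
$$
\int u_t\,dd^c\varphi\w T^u_k\w\beta^{n-k-1}=\int\varphi\,dd^cu_t\w T^u_k\w\beta^{n-k-1}\ge0
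$$
shows that $uT^u_k$ has finite mass near $x$.
\end{proof}

\section{Mixed products and Lelong numbers}\label{mixed}

In this section we prove Theorem~\ref{comp}. Let $u,v\in\G$ with $u\le v+O(1)$. After subtracting a common constant we may assume that $u,v\le0$. Put
$$
g=u_t-v_t,\qquad \Theta^k=\sum_{i=0}^k(dd^cu_t)^i\w(dd^cv_t)^{k-i}.
$$
Then $g$ is bounded above uniformly in $t$, and $(dd^cu_t)^k-(dd^cv_t)^k=dd^cg\w\Theta^{k-1}$.

\begin{lma}\label{cln}
Assume that, in a punctured neighborhood of $x$, either the currents \eqref{energy} have locally bounded mass or $u-v$ is locally bounded. Then $(1+g^2)\Theta^k$, $k\le n-1$, has locally bounded mass there as $t\to\infty$. In the second case the bounds depend only on $v$ and on local bounds for $u-v$.
\end{lma}

\begin{proof}
If $S$ is a product of $k-1$ factors $dd^cu_t$ or $dd^cv_t$, and $\eta$ is a cutoff function, then
$$
\int\eta\,dd^cu_t\w S\w\beta^{n-k}=\int\eta\,dd^cv_t\w S\w\beta^{n-k}+\int g\,dd^c\eta\w S\w\beta^{n-k}.
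$$
Since $|g|\le1+g^2$, the lemma follows by induction on the number of factors $dd^cu_t$, starting from \eqref{conv} for $v$.
\end{proof}

From now on we assume that $u$ has finite energy relative to $v$. The case $k=0$ of \eqref{energy} shows that $u$ and $v$ are identically $-\infty$ on the same components, so they have the same $e_0$ and $m_0$.

We use the notation of Section~\ref{lelong} with $w=\xi$. Let $\eta\geq 0$ be a fixed cutoff function that is $1$ on $B$ and has support in $\{\xi<2\}$. A \emph{monomial} is a product of $n-1$ factors, each of which is $dd^cu_t$, $dd^cv_t$, or $\omega_L$. For a sum $R$ of monomials we put
$$
I(R)=\frac1L\int_B|g|\,\omega_L\w R,\qquad \bar I(R)=\limsup_{L\to\infty}\ \limsup_{t\to\infty}I(R).
$$
On $\Sigma$ a monomial does not depend on $L$. By Lemma~\ref{cln}, \eqref{parts}, and the upper bound for $g$,
\begin{equation}\label{basic}
\int_B\omega_L\w R=O(1),\qquad \int\kappa_L\,dd^cg\w R=I(R)+O(1/L),
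\end{equation}
uniformly for large $t$. For $1\le k\le n$ let $R_k=\Theta^{k-1}\w\omega_L^{n-k}$ and
$$
\Delta_k=\ell_x\big((dd^cu)^k\big)-\ell_x\big((dd^cv)^k\big).
$$
From \eqref{lel}, \eqref{conv}, and \eqref{basic} we get
\begin{equation}\label{delta}
\Delta_k=\bar I(R_k).
\end{equation}

\begin{prop}\label{split}
For $1\le k\le n$ we have $0\le m_k(u,x)-m_k(v,x)\le\Delta_k$.
\end{prop}

\begin{proof}
The case $k=n$ is clear from \eqref{delta}, so let $k\le n-1$. Put $\rho=1+v_t/t$, so that $0\le\rho\le1$ and $1+u_t/t=\rho+g/t$. By \eqref{trunc},
$$
\rho\,(dd^cv_t)^k\to T^v_k,\qquad (\rho+g/t)(dd^cu_t)^k\to T^u_k .
$$
Fix $L$. Since $\omega_L^{n-k}$ vanishes near $x$, Lemma~\ref{cln} applies to all the integrals below. In particular, the term with $g/t$ does not contribute, and we get
$$
\int\kappa_L(T^u_k-T^v_k)\w\omega_L^{n-k}=\lim_{t}\int\kappa_L\rho\,dd^cg\w R_k .
$$
After an integration by parts, the integral on the right becomes
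\begin{equation}\label{three}
\int g\rho\,dd^c\kappa_L\w R_k+\frac1t\int g\kappa_L\,dd^cv_t\w R_k+2\int g\,d\kappa_L\w d^c\rho\w R_k .
\end{equation}
The second term tends to $0$ as $t\to\infty$.

We claim that the third term does too. By the Cauchy--Schwarz inequality and Lemma~\ref{cln}, it is enough to see that $\int\eta\,d\rho\w d^c\rho\w R_k\to0$. Since $2\,d\rho\w d^c\rho=dd^c(\rho^2-\rho)+(1-2\rho)\,dd^cv_t/t$, this follows if $\rho(1-\rho)\Theta^{k-1}\to0$ in mass on $\Sigma$. Where $v\le-t$ we have $\rho=0$. Where $u\le-t$ we have $\rho=|g|/t$, so that part has mass $O(1/t)$. By locality, the restrictions of $\Theta^{k-1}$ to $\{u>-t,\,v>-t\}$ increase to a current with finite mass on $\Sigma$. This current is carried by $\{v>-\infty\}$, where $1-\rho\to0$. The claim follows by dominated convergence.

As in \eqref{basic}, the first term in \eqref{three} equals
$$
\frac1L\int_B\rho\,|g|\,\omega_L\w R_k+O(1/L),
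$$
and the main term lies between $0$ and $I(R_k)$. We let $t\to\infty$, then $L\to\infty$, and apply \eqref{lel} and \eqref{delta}.
\end{proof}

The following inequality of Hodge index type lets us pass from top degree to lower degrees. Its proof adapts the Cauchy--Schwarz argument that is standard for isolated poles, cf.\ \cite{Ce}.

\begin{lma}\label{hodge}
If $\bar I(R)=0$ for all monomials without factors $\omega_L$, then $\bar I(R)=0$ for all monomials.
\end{lma}

\begin{proof}
Let $R=\omega_L\w S$ be a monomial and put $R'=(dd^cu_t+dd^cv_t)\w S$. By \eqref{basic},
$$
I(R)+O(1/L)=-\int d\kappa_L\w d^cg\w R
$$
and
$$
\int d\kappa_L\w d^c\kappa_L\w R=-\int\kappa_L\,dd^c\kappa_L\w R\le\frac1L\int_B\omega_L\w R=O(1/L).
$$
Moreover, since the integrals over $\Sigma$ are bounded,
$$
\int\eta\,dg\w d^cg\w R=\frac12\int g^2\,dd^c\eta\w R-\int\eta g\,dd^cg\w R\le O(1)+L\,I(R').
$$
The Cauchy--Schwarz inequality now gives $\bar I(R)^2\le A\,\bar I(R')$ for some constant $A$. The monomials in $R'$ have one factor $\omega_L$ fewer than $R$, so the lemma follows by induction.
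\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
We begin with (b). Since $\Delta_k$ is the sum of $e_k(u,x)-e_k(v,x)$ and $m_k(u,x)-m_k(v,x)$, Proposition~\ref{split} shows that both differences lie in $[0,\Delta_k]$. If $e_n(u,x)=e_n(v,x)$, then $\bar I(R_n)=\Delta_n=0$. Now $R_n$ is the sum of all monomials without factors $\omega_L$. Hence $\Delta_k=0$ for all $k$, by Lemma~\ref{hodge} and \eqref{delta}.

For (a), let $u^\epsilon=\max(u,v+\epsilon\xi)$, where $0<\epsilon\le1$. On a fixed neighborhood of $x$ we have $v+\epsilon\xi\le u^\epsilon\le v+C$, with $C$ independent of $\epsilon$. By Lemmas~\ref{stable} and~\ref{cln}, $u^\epsilon$ is in $\G$ and has finite energy relative to $v$, and for this pair the first bound in \eqref{basic} is uniform in $\epsilon$. On the support of $\omega_L$ in $B$ we have $|g|\le\epsilon(L+1)+C$. Thus $\Delta_k=O(\epsilon)$ by \eqref{delta}, and so the numbers $e_k$ and $m_k$ of $u^\epsilon$ and $v$ differ by $O(\epsilon)$. On the other hand, $u^\epsilon=u$ on a plurifine neighborhood of $x$. By Lemma~\ref{fine}, $u^\epsilon$ and $u$ have the same numbers, and we conclude by letting $\epsilon\to0$.
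\end{proof}

\section{Proof of the King formula (Theorem~\ref{main}, (ii) and (iii))}\label{proofking}

Let $\pi\colon\widetilde X\to X$ be as in the introduction. Locally $\pi^*f=f^0f'$, where $f^0$ defines $D$ and $f'$ has no zeros, and $\omega_f=dd^c\log|f'|^2$. By \cite[Section~4]{ASWY},
\begin{equation}\label{res}
T^\phi_k=\pi_*\omega_f^k,\qquad M^\phi_k=\pi_*\big([D]\w\omega_f^{k-1}\big),\quad k\ge1 .
\end{equation}
In particular $\phi\in\G$. By the theorem of \cite{ASWY}, $e_k(\phi,x)=e_k(\J,x)$ and $m_k(\phi,x)=m_k(\J,x)$. Therefore (ii) is Theorem~\ref{comp}(a) with $v=\phi$, and (iii) follows from Theorem~\ref{comp}(b) once we have proved \eqref{defect}.

Let $u^C=\max(u,\phi-C)$, where $C>0$. By Lemma~\ref{stable} and part (ii), $u^C\in\G$ and $e_n(u^C,x)=e_n(\J,x)$. We have $T^{u^C}_{n-1}=\pi_*\theta_C^{n-1}$, since the two sides agree outside a nowhere dense analytic set, on which neither has mass. As in \cite[Section~4]{AW} it follows that
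$$
(dd^cu^C)^n=\pi_*\big([D]\w\theta_C^{n-1}+\theta_C^n\big).
$$
The measure $\mu_C$ has no mass on $\pi^{-1}(x)$, whereas $D-D'$ is mapped to $x$. Thus
\begin{equation}\label{uC}
(dd^cu^C)^n=e_n(\J,x)\,\delta_x+\pi_*\mu_C .
\end{equation}

We use the notation of Section~\ref{mixed} with $v=\phi$. The truncation of $u^C$ is $u^C_t=\max(u_t,v_t-C)$, and so
$$
0\le u^C_t-u_t=\max(-g-C,0)\le g^2/C .
$$
This function vanishes outside the plurifine open set $\{u_t<v_t-C\}$, on which $u^C_t=v_t-C$. Let $\eta\ge0$ be any cutoff function with small support that is equal to $1$ near $x$. By locality and \eqref{energy},
$$
\int\eta\,\big((dd^cu^C_t)^n-(dd^cu_t)^n\big)=\int(u^C_t-u_t)\,dd^c\eta\w\Theta^{n-1}=O(1/C),
$$
uniformly in $t$. Letting first $t$ and then $C$ tend to infinity, we obtain from \eqref{uC} that
$$
\int\eta\,(dd^cu)^n=e_n(\J,x)+\lim_{C\to\infty}\int\pi^*\eta\;\mu_C .
$$
By locality on $\widetilde X$ and on $D'$, the measures $\1_{\{\psi>-C\}}\mu_C$ increase to a measure $\mu$. It has no mass on $\pi^{-1}(x)$, and by the last formula it is finite near $\pi^{-1}(x)$. Hence
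$$
\int\eta\,(dd^cu)^n=e_n(\J,x)+\int\pi^*\eta\;\mu+\lim_{C\to\infty}\int_{\{\psi\le-C\}}\pi^*\eta\;\mu_C .
$$
Now take $0\le\eta\le1$ and let its support shrink to $x$. The left hand side tends to $e_n(u,x)$, the integral against $\mu$ tends to $0$, and the last term tends to $\lambda(u,x)$. This proves \eqref{defect}.\qed

\begin{proof}[Proof of Corollary~\ref{global}]
The cycle in the Siu decomposition of a positive closed current is determined by its Lelong numbers. Thus the first statement follows from \eqref{king}. The other two follow from parts (ii) and (iii), together with Lemmas~\ref{stable} and~\ref{cln}.
\end{proof}

\section{A minimality property}\label{minimal}

We now prove Theorem~\ref{main}(i). If $x\notin Z$ all the Segre numbers vanish, so assume that $x\in Z$. For a positive integer $q$ we use the weight
$$
w=\log\big(|f|^2+|z|^{2q}\big)
$$
and write $\nu=\nu_w$. The number $\nu([X])$ is the Hilbert--Samuel multiplicity of $\J_x+\m_x^q$, where $\m_x$ is the maximal ideal. Part (i) is an immediate consequence of the following proposition. The equality in it is a formula of L\^e--Iomdine type, cf.\ \cite{Ma}.

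\begin{prop}
If $u\in\G$ and $u\le\phi+O(1)$, then
\begin{equation}\label{iomdine}
\nu([X])\le\sum_{k=0}^ne_k(u,x)\,q^{n-k}.
\end{equation}
Equality holds if $u=\phi$ and $q$ is large.
\end{prop}

\begin{proof}
Let $T$ be positive and closed of bidimension $(p,p)$. Since $w\ge q\xi$, with equality on $Z$, Demailly's comparison theorem gives
\begin{equation}\label{stepa}
\nu(T)\le q^p\,\ell_x(T),
\end{equation}
with equality if $T$ has support in $Z$. If $p\ge1$, $a$ is psh, and $aT$ has locally finite mass, then by \eqref{lel} and \eqref{parts},
$$
\nu\big(dd^c(aT)\big)=\lim_{L\to\infty}\frac1L\int_B(-a)\,T\w\omega_L^p .
$$
For $a=w$ the left hand side is $\nu(T)$. Since $u\le w+O(1)$ and the masses $\int_BT\w\omega_L^p$ are bounded, we get
\begin{equation}\label{stepb}
\nu(T^u_{k-1})\le\nu\big((dd^cu)^k\big)=\nu(M^u_k)+\nu(T^u_k),\qquad 1\le k\le n .
\end{equation}
Moreover $[X]=M^u_0+T^u_0$ and $\nu(T^u_n)=0$. Adding the inequalities \eqref{stepb} and applying \eqref{stepa} to each $M^u_k$ yields \eqref{iomdine}.

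Now let $u=\phi$. Since $M^\phi_k$ has support in $Z$, it is enough to prove equality in \eqref{stepb}. Choose $\widetilde X$ so that $\m_x$ is also principal, with $dd^c\pi^*\xi=[E]+\omega_\xi$. Take $q$ so large that $D-D'\le qE$. Let $\widehat X\to\widetilde X$ be a further smooth modification on which $\J+\m_x^q$ is principal. On $\widehat X$ we have $dd^cw=[G]+\omega_w$ with $\omega_w$ smooth. Let $E_i$ be the prime divisors of $\widehat X$ over $x$, and let $a_i$ and $b_i$ be the orders of $\J$ and $\m_x$ along $E_i$. Then $G=\sum\min(a_i,qb_i)E_i$.

Let $a$ be $\phi$ or $w$. By \eqref{res}, the measure $dd^c(aT^\phi_{k-1})\w(dd^cw)^{n-k}$ coincides outside $x$ with the direct image from $\widehat X$ of $dd^ca\w\omega_f^{k-1}\w\omega_w^{n-k}$. By Stokes' theorem they also give the same integral to a cutoff function that is $1$ near $x$. Hence they have the same mass at $x$, and so
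$$
\nu\big((dd^c\phi)^k\big)-\nu(T^\phi_{k-1})=\sum_i\max(a_i-qb_i,0)\int_{E_i}\omega_f^{k-1}\w\omega_w^{n-k}.
$$
Assume that $a_i>qb_i$. By the choice of $q$, the image of $E_i$ in $\widetilde X$ has dimension less than $n-1$. Furthermore, when the common factor is removed from $|f|^2+|z|^{2q}$, the first term still vanishes on $E_i$, so that $\omega_w=q\omega_\xi$ on $E_i$. The integrand is thus the pullback of an $(n-1,n-1)$-form from a variety of dimension less than $n-1$, and it vanishes.
\end{proof}

\section{Examples}\label{examples}

We first exhibit a function to which Corollary~\ref{global} applies although $u-\phi$ is unbounded along a curve.

\begin{ex}
Let $\J=(z_1)$ in $\C^2$ and let $u=\log|z_1|^2+h(z_2)$, where
$$
h=\sum_{j\ge1}2^{-j}\max\big(\log|z_2-1/j|^2,\,-j2^j\big).
$$
The function $h$ is finite everywhere, but $h(1/j)\to-\infty$. The square of the local Dirichlet norm of the $j$th term is $O(j2^{-j})$, so $h$ is locally integrable with respect to $T^u_1=dd^ch$. Hence $u\in\G$, and King's formula holds at every point.
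\end{ex}

If $x$ is an isolated point of $Z$, then $\phi$ is comparable to $\xi$. In that case Theorem~\ref{main}(ii) applies to each $u\le\phi+O(1)$ with $u/\phi\to1$ at $x$. At other points of $Z$ no unbounded error can be allowed if it is measured in terms of $|f|$ alone.

\begin{prop}\label{sharp}
Assume that $Z$ is nowhere dense and has positive dimension at $x$. Let $\gamma\colon[0,\infty)\to[0,\infty)$ be concave, increasing, and unbounded. Then there is $u\in\G$ near $x$ such that
$$
\phi-\gamma(-\phi)\le u\le\phi\qquad\text{and}\qquad e_n(u,x)\ge e_n(\J,x)+1 .
$$
\end{prop}

\begin{proof}
Near $x$ the function $h=\max(-\gamma(-\phi),\xi)$ is psh and nonpositive, and it is locally bounded outside $x$. Thus $u=\phi+h$ is in $\G$, has finite energy relative to $\phi$, and satisfies the stated bounds.

Since $h=\xi$ on $Z$, we have $\psi=\pi^*\xi$ on $D'$. Let $k$ be the codimension of a positive-dimensional component of $Z$ through $x$. Then $1\le k\le n-1$, and $e_k(\J,x)\ge1$ since this component is a distinguished variety. By \eqref{res},
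$$
\pi_*\big([D']\w\theta_C^{n-1}\big)\ge M^\phi_k\w\big(dd^c\max(\xi,-C)\big)^{n-k}.
$$
The right hand side has mass at least $e_k(\J,x)$ on $\{\xi\le-C\}$. Hence $\lambda(u,x)\ge1$, and the proposition follows from \eqref{defect}.
\end{proof}

Finally, we show that both conclusions of Theorem~\ref{main}(iii) can fail without the energy hypothesis.

\begin{ex}\label{noenergy}
Let $X$ be a small ball about $x=0$ in $\C^2$. If $\J=(z_1,z_2)$ and $u=\log|z_1|^2$, then the lists $(e_0,e_1,e_2)$ of $u$ and $\J$ are $(0,1,0)$ and $(0,0,1)$. So the inequality in Theorem~\ref{main}(i) does not hold term by term.

Now let $\J=(z_1)$, so that $\phi=\log|z_1|^2$, $\widetilde X=X$, $\omega_f=0$, and $D'=\{z_1=0\}$. Put
$$
h=\max\big(-\sqrt{-\phi},\,\xi\big),\qquad h'=\sum_{j\ge1}j^{-2}\log|z_1-e^{-j}|^2,\qquad \psi=h+h',
$$
and let $u=\phi+\psi$. Then $T^u_1=T^\psi_1=dd^ch$. Since $h$ is locally bounded outside $0$, the Chern--Levine--Nirenberg inequality and Lemma~\ref{stable}(b) show that $u$ and $\psi$ are in $\G$. We have
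$$
(dd^c\psi)^2=(dd^ch)^2+\sum_jj^{-2}[z_1=e^{-j}]\w dd^ch .
$$
For each small $\epsilon>0$ we have $h\ge\max(\epsilon\phi,\xi)+O(1)$, and the residual mass of $\max(\epsilon\phi,\xi)$ is $\epsilon$. By Demailly's comparison theorem, $(dd^ch)^2$ has no mass at $0$, and therefore neither has $(dd^c\psi)^2$.

Since $h'\equiv-\infty$ on $D'$, we have $[D']\w\theta_C=0$. Thus $\mu_C=\theta_C^2\to(dd^c\psi)^2$ by \eqref{conv}, and so $\lambda(u,0)=0$. On the other hand $h=\xi$ on $D'$, so
$$
(dd^cu)^2=[z_1=0]\w dd^ch+(dd^c\psi)^2=\delta_0+(dd^c\psi)^2 .
$$
Hence $e_2(u,0)=1$, whereas $e_2(\J,0)=0$. King's formula fails at $0$ although no mass is lost there.
\end{ex}

\end{document}
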